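\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\newcommand\bs{{\bf s}}
\newcommand\bD{{\bf D}}
\newcommand\bG{{\bf G}}
\newcommand\bK{{\bf K}}
\newcommand\bX{{\bf X}}
\newcommand\bbA{{\mathbb A}}
\newcommand\bbG{{\mathbb G}}
\newcommand\bbP{{\mathbb P}}
\newcommand\bbQ{{\mathbb Q}}
\newcommand\cM{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\cT{{\mathcal T}}
\newcommand\cV{{\mathcal V}}
\newcommand\fg{{\mathfrak g}}
\newcommand\eps{\varepsilon}
\renewcommand\div{\operatorname{div}}
\newcommand\Cl{\operatorname{Cl}}
\newcommand\ev{\operatorname{ev}}
\newcommand\Hom{\operatorname{Hom}}
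\newcommand\SL{\operatorname{SL}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\supp{\operatorname{supp}}

\title[Total coordinate rings in arbitrary complexity]
{The total coordinate ring of a variety with reductive group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brion derived the total coordinate ring of a spherical variety from that of a wonderful variety, by a base change of invariant subrings. We prove such a theorem for normal varieties of arbitrary complexity under a connected reductive group. The place of the wonderful variety is taken by a non-singular variety which is wonderful over a base of dimension equal to the complexity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a normal variety with an action of a connected reductive group $G$. The sections of all linearized divisorial sheaves on $X$ form its total coordinate ring $R(X)$, also called the equivariant Cox ring. How much is known about this ring depends on the complexity of $X$, that is, on the transcendence degree of the field $k(X)^B$, where $B$ is a Borel subgroup.

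The varieties of complexity $0$ are the spherical ones. By work of Knop \cite{Kn96} and Luna \cite{Lu01}, each of them has a canonical rational map to a variety $\bX$ which is wonderful under the derived subgroup $\bG$ of $G$. Brion \cite[Thm.~4.3.2]{Br07} proved that this map induces an isomorphism
$$
R(\bX) \otimes_{R(\bX)^{\bG}} R(X)^{\bG} \cong R(X). \eqno(*)
$$
Thus one ring controls all the embeddings of a spherical homogeneous space. Another description of their total coordinate rings is due to Gagliardi \cite{Ga14}.

In positive complexity, Hausen and S\"u{\ss} \cite{HS10} determined the Cox ring when $G$ is a torus. For non-abelian groups, the closest results known to us concern complexity $1$. Langlois and Terpereau \cite{LT17} treated horospherical varieties, Batyrev and Haddad \cite{BH08} and V\'ezier \cite{Ve20b} treated almost homogeneous $\SL_2$-threefolds, and V\'ezier \cite{Ve20a} gave a presentation of the invariants of a maximal unipotent subgroup in $R(X)$ for rational $X$.

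Here we establish $(*)$ with no assumption on the complexity (Theorem \ref{thm:main}). We require only that the invariant invertible functions on $X$ be constant, a condition which serves to define $R(X)$. In particular, $X$ need not be complete, rational or almost homogeneous, and neither its class group nor $R(X)$ need be finitely generated. The base change is an explicit monomial substitution. It gives back Brion's theorem when $X$ is spherical, and the equivariant form of the theorem of Hausen and S\"u{\ss} when $G$ is a torus.

The variety $\bX$ that we construct is ``wonderful over'' a non-singular model $Y$ of $k(X)^B$ (Definition \ref{def:wonderful} and Theorem \ref{thm:model}); when $Y$ is a point, this is the usual notion. The ring $R(\bX)$ depends only on $k(X)$ and on the set of divisorial valuations of $k(X)^B$ induced by the $G$-stable divisors of $X$. Some dependence on these divisors is unavoidable: a single ring serves for all embeddings of a homogeneous space only if that space is spherical (Proposition \ref{prop:sharp}). In complexity at most $1$, we may choose $\bX$ complete. In general, we may choose $Y$ to be the complement of a closed subset of codimension at least $2$ in a projective variety; we do not know whether it can always be chosen complete.

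The main difficulty is the non-singularity of $\bX$. The invariant valuations lying over a divisorial valuation of $k(X)^B$ form a cone, which is cosimplicial by a theorem of Knop \cite{Kn93}, and we need an integral form of this result. To obtain it, we gather the structure constants of $R(X)$ in a ``root algebra'' and show that this algebra becomes a polynomial ring over each divisorial valuation ring of $k(X)^B$ (Theorem \ref{thm:root}). Its monoid of degrees is the root monoid, whose saturation is free by \cite[Thm.~1.3]{Kn96} for any affine $G$-variety, and which is free for affine spherical varieties by \cite{AC18} (see \cite{BV16} for free weight monoids). From \cite{Br90,BV16,AC18} we borrow the idea of viewing its generators as weights of first-order deformations, and we use the list of these weights obtained in \cite{BV16}. The embeddings of $\SL_2$ serve as a running example.

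\medskip

\noindent
{\bf Notation.}
We work over an algebraically closed field $k$ of characteristic zero, and refer to \cite{Ti11} for background. Varieties are irreducible and separated. Valuations take values in $\bbQ$ and are trivial on $k$. A valuation is \emph{divisorial} if it is the order $v_D$ along a prime divisor $D$ of a normal model. The restriction of a divisorial valuation to a subfield is trivial or a multiple of a divisorial one.

After passing to a finite cover, we have $G = \bG \times C$ with $\bG$ semi-simple and simply-connected, and $C$ a torus. We fix a Borel subgroup $B = TU$, and root vectors $e_{\delta} \in \fg$ such that $[e_{\delta},e_{-\delta}] = \delta^{\vee}$. Simple roots are numbered as in Bourbaki.

Throughout, $X$ is a normal $G$-variety on which every invariant invertible regular function is constant. We put $K := k(X)$ and write $K^{(B)}$ for the group of $B$-eigenvectors in $K$. A prime divisor is called \emph{stable} if it is $G$-stable, and a \emph{color} if it is $B$-stable but not $G$-stable.

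\section{The root algebra}

\subsection{Definitions}
\label{subsec:def}

Choose a non-singular point $x \in X$. A linearized divisorial sheaf equipped with a trivialization of its fiber at $x$ has no non-trivial automorphism. So the spaces of sections $R_d$ of these sheaves, where $d$ runs over the equivariant class group $\Cl^G(X)$, form a commutative graded $G$-algebra
$$
R = R(X) := \bigoplus_{d \in \Cl^G(X)} R_d;
$$
see \cite{Ve20a}. Changing $x$ twists the product by a symmetric cocycle with values in the divisible group $k^*$, and so does not affect the isomorphism class of $R$.

By an \emph{eigenvector} we mean a non-zero homogeneous $B$-eigenvector $f \in R$. It generates a simple $G$-module $M(f)$. If $f$ has weight $\lambda$, then the vectors of weight $\lambda - \eta$ in $M(f)$ are said to have \emph{depth} $\eta$.

Every divisorial sheaf is linearizable \cite{KKLV}. Hence every element of $K$ is a quotient of two sections of the same degree, and every element of $K^{(B)}$ is a quotient of two eigenvectors. For a $B$-stable prime divisor $D$, we linearize $\cO_X(D)$ so that its canonical section $s_D$ is $C$-invariant. Then $s_D$ is an eigenvector, and is $G$-invariant if $D$ is stable. The homogeneous units of $R$ are $G$-eigenvectors; those with value $1$ at $x$ are identified, via their weights, with the characters of $C$. Every eigenvector is uniquely the product of a homogeneous unit and a monomial in the $s_D$. We denote by
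$$
S(X) := k[C][s_E,~E \text{ stable}]
$$
the polynomial ring over $k[C]$ with one variable for each stable prime divisor. It maps onto $R^{\bG}$, isomorphically if $X$ has an open orbit.

\begin{definition}
A \emph{tail} is a function $h/fg \in K^{(B)}$, where $f,g,h$ are eigenvectors and $h \in M(f)M(g)$. The \emph{root algebra} $\cT$ is the $k$-subalgebra of $K$ generated by the tails. Let $\cT_{\gamma}$ be its subspace of weight $-\gamma$. The \emph{root monoid} is $\cM := \{\gamma \mid \cT_{\gamma} \neq 0\}$.
\end{definition}

The elements of $\cM$ are sums of simple roots, and $\cT_0 = k$. We write $\cT_+$ for the sum of the other components. An eigensection of a linearized sheaf on a $G$-stable open subset extends to $X$ after twisting by stable divisors. Therefore the subspaces $M(f)/f$ of $K$, and with them $\cT$, depend only on the $G$-field $K$.

\begin{example}\label{ex:one}
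Let $X = G = \SL_2$, with simple root $\alpha$. For $p \in \bbP^1$, represented by a vector, let $\ell_p(a)$ be the second coordinate of $ap$. The eigenvectors are the products of the $\ell_p$, up to scalars. We have $K^B = k(\bbP^1)$, and $\cT_{\alpha}$ is spanned by the functions $\det/\ell_p\ell_q$ with $p \neq q$. Thus $\cT$ is not finitely generated.
\end{example}

\subsection{Generators}

Let $I$ be the set of simple roots orthogonal to the weights of all eigenvectors; it is orthogonal to $\cM$. Let $P = LP_u \supseteq B$ be the corresponding parabolic subgroup, and $\Phi_u$ the set of roots of $P_u$. Choose an eigenvector $f_0$ which is \emph{regular}, in the sense that its weight $\lambda_0$ is orthogonal to no simple root outside $I$. Put
$$
A := R^U[1/f_0], \qquad
u_{\delta} := \frac{e_{-\delta}f_0}{\langle \lambda_0,\delta^{\vee}\rangle f_0}
\quad (\delta \in \Phi_u).
$$

We recall the local structure theorem \cite{BLV86,Kn94}. The functions $\zeta f_0/f_0$, $\zeta \in \fg$, define a $P$-morphism from $\Spec R[1/f_0]$ to the affine space of linear forms on $\fg$ that extend the character $\lambda_0$ of the Lie algebra of $P$. This space is isomorphic to $P/L$ and has coordinates $u = (u_{\delta})$. Since $R^{P_u} = R^U$, it follows that $R[1/f_0]$ is the polynomial ring $A[u]$. Let
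$$
\eps : R[1/f_0] \to A
$$
be the homomorphism of $A$-algebras that kills the $u_{\delta}$. It preserves degrees and $T$-weights. The map $y \mapsto (p \mapsto \eps(p^{-1}y))$ is an isomorphism from $R[1/f_0]$ to $k[P_u] \otimes A$, which sends $k[u]$ onto $k[P_u]$.

\begin{lemma}\label{lem:gen}
The algebra $\cT$ is generated by the $\eps(y)/f$, where $f$ is an eigenvector and $y \in M(f)$. In particular, $M(f)/f \subseteq \cT[u]$.
\end{lemma}

\begin{proof}
An eigenvector $h = \sum y_iz_i \in M(f)M(g)$ satisfies $h = \eps(h) = \sum \eps(y_i)\eps(z_i)$. So the tails lie in the algebra generated by the given elements.

Conversely, let $f$ have weight $\lambda$ and let $y \in M(f)$ be non-zero of depth $\eta \neq 0$. We show that $\eps(y)/f \in \cT$ by induction on the height of $\eta$, using the Casimir operator in the manner of Kostant. Let $(\zeta_i)$, $(\zeta^i)$ be bases of $[\fg,\fg]$ which are dual for the Killing form $(\,,)$. The operator $\sum \zeta_i \otimes \zeta^i - (\lambda,\lambda_0)$ commutes with $G$ and kills the Cartan component of $M(f) \otimes M(f_0)$. Hence
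$$
\sum_i (\zeta_iy)(\zeta^if_0) - (\lambda,\lambda_0)\,yf_0 = \sum_j y_j,
$$
where $y_j \in M(h_j)$ has depth smaller than $\eta$, and the $h_j$ are eigenvectors in $M(f)M(f_0)$. Every root vector sends $f_0$ to the kernel of $\eps$. So applying $\eps$ gives
$$
-(\eta,\lambda_0)\,\frac{\eps(y)}{f} =
\sum_j \frac{\eps(y_j)}{h_j}\,\frac{h_j}{ff_0} \in \cT.
$$
Finally $(\eta,\lambda_0) > 0$, because the support of $\eta$ is not contained in $I$.
\end{proof}

For a simple root $\beta$ and for $\delta \in \Phi_u$, put
$$
\partial_{\beta} := \eps \circ e_{-\beta} : A \to A, \qquad
\xi_{\beta,\delta} := \eps(e_{-\beta}u_{\delta}) =
\frac{\eps(e_{-\beta}e_{-\delta}f_0)}{\langle \lambda_0,\delta^{\vee}\rangle f_0}
\in \cT_{\beta+\delta}.
$$
The derivation $\partial_{\beta}$ kills $f_0$ and extends to quotients of eigenvectors. By Lemma \ref{lem:gen}, the $\partial_{\beta}f/f$ span $\cT_{\beta}$. Hence $\partial_{\beta}q/q \in \cT_{\beta}$ for all $q \in K^{(B)}$.

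For $\delta,\delta' \in \Phi_u$, the element $\eps(e_{\delta}u_{\delta'})$ equals $1$ if $\delta = \delta'$, and $0$ otherwise. So every $y \in R$ is congruent to $\eps(y) + \sum_{\delta} \eps(e_{\delta}y)u_{\delta}$ modulo $(u)^2$. Applying $\eps \circ e_{-\beta}$, we obtain
\begin{equation}\label{eqn:rec}
\eps(e_{-\beta}y) = \partial_{\beta}\,\eps(y) +
\sum_{\delta \in \Phi_u} \xi_{\beta,\delta}\,\eps(e_{\delta}y).
\end{equation}
In particular, if $y \in M(f)$ has depth $\gamma - \beta \neq 0$, then
\begin{equation}\label{eqn:cong}
\eps(e_{-\beta}y)/f \equiv \xi_{\beta,\gamma-\beta}\,(e_{\gamma-\beta}y)/f
\pmod{\cT_+^2},
\end{equation}
where terms with $\gamma - \beta \notin \Phi_u$ are read as $0$. Thus, for $\gamma$ non-zero and not simple, the $\xi_{\beta,\gamma-\beta}$ span $\cT_{\gamma}$ modulo $\cT_+^2$.

Let $\Sigma'$ be the set of those $\gamma$ for which $(\cT_+/\cT_+^2)_{\gamma} \neq 0$. The $\cT_{\gamma}$ with $\gamma \in \Sigma'$ generate $\cT$, and $\Sigma'$ contains the set $\Sigma$ of indecomposable elements of $\cM$.

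\begin{proposition}\label{prop:list}
Every $\gamma \in \Sigma'$ appears in the following table.
$$
\begin{array}{lll}
\text{type of } \supp\gamma & \text{coefficients of } \gamma & \supp\gamma \setminus I \\ \hline
A_1 & (1) \text{ or } (2) & \{\alpha_1\} \\
A_1 \times A_1,~G_2 & (1,1) & \{\alpha_1,\alpha_2\} \\
A_n,~B_n~(n \geq 2) & (1,\ldots,1) & \{\alpha_1,\alpha_n\} \\
C_n~(n \geq 3) & (1,2,\ldots,2,1) & \{\alpha_2\} \text{ or } \{\alpha_1,\alpha_2\} \\
B_n~(n \geq 2) & (2,\ldots,2) & \{\alpha_1\} \\
D_n~(n \geq 4) & (2,\ldots,2,1,1) & \{\alpha_1\} \\
A_3 & (1,2,1) & \{\alpha_2\} \\
B_3 & (1,2,3) & \{\alpha_3\} \\
F_4 & (1,2,3,2) & \{\alpha_4\} \\
G_2 & (4,2) & \{\alpha_1\}
\end{array}
$$
\end{proposition}

\begin{proof}
We use the following result of Bravi and Van Steirteghem \cite[Sec.~3]{BV16}. Let $V$ be a direct sum of simple modules for a connected reductive group $G'$, with linearly independent highest weights. Let $x_0$ be the sum of highest weight vectors, and $I$ the set of simple roots orthogonal to their weights. If a vector of depth $\gamma$ has a non-zero $G'_{x_0}$-invariant image in $V/\fg'x_0$, then $\gamma$ is a spherically closed spherical root compatible with $I$. By \cite[Sec.~2.2]{BV16}, such a $\gamma$ appears in the table.

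Let $\gamma \in \Sigma'$; we may assume that it is not simple. Since $\gamma$ is a difference of weights of eigenvectors, we may choose the regular eigenvector $f_0$ so that some eigenvector $f_1$ has weight $\lambda_0 - \gamma$. Let $\ell$ be a non-zero linear form on $(\cT_+/\cT_+^2)_{\gamma}$. The scalars $c_{\beta} := \ell(\xi_{\beta,\gamma-\beta})$ are not all zero.

Let $G' := G \times \bbG_m$ act on $V := M(f_0)^* \oplus M(f_1)^*$, the second factor by scalars. Let $f_i^*$ be the lowest weight vector dual to $f_i$, and $x_0 := (f_0^*,f_1^*)$. The weights $(-\lambda_0,1)$ and $(\gamma - \lambda_0,1)$ are linearly independent. Define $w_i \in M(f_i)^*$ by $w_i(y) = \ell(\eps(y)/f_i)$ for $y$ of depth $\gamma$, and by $w_i = 0$ on the other weight spaces. By (\ref{eqn:cong}), the vector $w := (w_0,w_1)$ satisfies
$$
e_{-\beta}w = c_{\beta}\,e_{\gamma-\beta}x_0
$$
for all simple $\beta$. So its image in $V/\fg'x_0$ is fixed by the maximal unipotent subgroup $U^-$ opposite to $U$. It is also fixed by the common kernel of the two weights, since $(\gamma,0)$ is their difference. Being a lowest weight vector of weight zero for $[L,L]$, it is fixed by that group too. These three groups generate $G'_{x_0}$.

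We have $w_0 \neq 0$, since some $c_{\beta}$ is non-zero. If $w \in \fg'x_0$, then $\gamma \in \Phi_u$ and $w_0$ is a non-zero multiple of $e_{\gamma}f_0^*$. This contradicts $\eps(e_{-\gamma}f_0) = 0$. Thus the quoted result applies, relative to the Borel subgroup opposite to $B$.
\end{proof}

\subsection{Invariant valuations}

The description of invariant valuations by tails is classical; see \cite{Kn93} and \cite[Sec.~20]{Ti11}. We prove it in the form that we need.

By the local structure theorem, $K$ is the fraction field of the polynomial ring in $u$ over the span of $K^{(B)}$, and this span is a Laurent polynomial ring over $K^B$. Let $v : K^{(B)} \to \bbQ$ be a homomorphism which restricts to a valuation of $K^B$. It has a \emph{monomial extension} to a $B$-invariant valuation of $K$, given by
$$
v\Big(\sum_{\chi,\nu} a_{\chi,\nu}u^{\nu}\Big) := \min v(a_{\chi,\nu}),
$$
where $a_{\chi,\nu} \in K^{(B)}$ has weight $\chi$. If $v\vert_{K^B}$ is divisorial, then this extension is a multiple of a divisorial valuation.

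\begin{lemma}\label{lem:val}
(1) An invariant valuation of a $G$-stable subfield of $K$ containing $M(f)/f$ is non-negative on $M(f)/f$.

\smallskip

\noindent
(2) The invariant valuations of $K$ are exactly the monomial extensions of those $v$ which are non-negative on all tails.
\end{lemma}

\begin{proof}
(1) The map $a \mapsto v(af/f)$ is a homomorphism from $G$ to $\bbQ$. It vanishes on $C$ and on the perfect group $\bG$.

(2) For a valuation $v$ of $K$, an eigenvector $f \in R_d$ and $c \in \bbQ$, put $N := \{y \in R_d \mid v(y/f) \geq c\}$. Suppose that $v$ is invariant. By (1) and its proof, $v$ is non-negative on tails and each $N$ is $G$-stable. So $N$ is determined by its eigenvectors, and $v$ by its restriction to $K^{(B)}$.

Now let $v$ be a monomial extension which is non-negative on tails. Then $N$ is $B$-stable, and contains $M(g)$ for every eigenvector $g \in N$ by Lemma \ref{lem:gen}. A $G$-stable complement in $R_d$ to the sum of these $M(g)$ meets $N$ in a $B$-module without eigenvectors, that is, in $0$. So each $N$ is $G$-stable, and $v$ is invariant.
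\end{proof}

Let $o$ be a divisorial or trivial valuation of $K^B$, with valuation ring $\cO_o$. The invariant valuations of $K$ that restrict to non-negative multiples of $o$ form a subset $\cV_o$ of the finite-dimensional space $\Hom(K^{(B)}/\cO_o^*,\bbQ)$. We shall use the following result; see \cite[Sec.~9]{Kn93}, and also \cite[Secs.~20--22]{Ti11}.

\begin{theorem}[Knop]\label{thm:knop}
The set $\cV_o$ is a cone defined by linearly independent linear inequalities. In particular, it has non-empty interior.
\end{theorem}

\subsection{Structure}

We now dispose of the elements of $\Sigma' \setminus \Sigma$, beginning with the doubles of simple roots.

\begin{lemma}\label{lem:double}
Let $\alpha \notin I$ be a simple root such that $\xi := \xi_{\alpha,\alpha} \neq 0$. Let $v : K^{(B)} \to \bbQ$ be a homomorphism which restricts to a valuation of $K^B$. Assume that $v(\xi) = 0$, and that $v \geq c$ on $\cT_{\alpha} \setminus \{0\}$ for some $c > 0$. Then $\alpha^{\vee}$ is even on the weights of all eigenvectors, and $v \geq 3c$ on $\cT_{\alpha} \setminus \{0\}$.
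\end{lemma}

\begin{proof}
Let $f$ be an eigenvector of weight $\lambda$. Put $n := \langle \lambda,\alpha^{\vee}\rangle$, $\partial := \partial_{\alpha}$ and $a_j := \eps(e_{-\alpha}^jf)/f$. Then $a_0 = 1$, $a_{n+1} = 0$, and (\ref{eqn:rec}) reads
$$
a_{j+1} = (\partial + \partial f/f)\,a_j + b_j\,\xi\,a_{j-1}, \qquad b_j := j(n-j+1).
$$
The operator $\partial + \partial f/f$ raises $v$ by at least $c$. Write $O(c')$ for a term on which $v \geq c'$. By induction,
$$
a_{2i} = r_i\,\xi^i + O(2c), \qquad
a_{2i+1} = \xi^i\Big(p_i\frac{\partial f}{f} + q_i\frac{\partial\xi}{\xi}\Big) + O(3c),
$$
where $r_0 = p_0 = 1$, $q_0 = 0$, and
$$
r_i = b_{2i-1}r_{i-1}, \qquad p_i = r_i + b_{2i}p_{i-1}, \qquad q_i = ir_i + b_{2i}q_{i-1}.
$$
Since $b_j > 0$ for $1 \leq j \leq n$, the vanishing of $a_{n+1}$ forces $n$ to be even, say $n = 2m$. It then gives
$$
p_m\,\partial f/f + q_m\,\partial\xi/\xi = O(3c),
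$$
where $p_m > 0$, and $q_m > 0$ if $m > 0$. Taking $f = f_0$, we get $\partial\xi/\xi = O(3c)$. Hence $\partial f/f = O(3c)$ for all $f$.
\end{proof}

\begin{lemma}\label{lem:extremal}
Let $\gamma \in \Sigma'$. Either $\gamma$ lies in $\Sigma$ and spans an extremal ray of the cone generated by $\cM$, or $\gamma$ is the sum of two simple roots (possibly equal) which lie in $\cM$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ spans an extremal ray but is decomposable. By Proposition \ref{prop:list}, $\gamma = 2\sigma$ with $\sigma \in \Sigma$. In type $B_n$, the entries $(1,\ldots,1)$ and $(2,\ldots,2)$ require different sets $I$. So $\sigma$ is simple.

From now on, suppose that $\gamma$ does not span an extremal ray. Then it is a positive combination of elements of $\Sigma'$ which are not proportional to $\gamma$. These lie in the space $Z$ of combinations of $\supp\gamma$ that are orthogonal to $I \cap \supp\gamma$. Since $\dim Z = \vert \supp\gamma \setminus I \vert$, the table shows that $\dim Z = 2$.

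Assume that $\supp\gamma$ has $n \geq 3$ elements. In types $A_n$ and $B_n$, the space $Z$ consists of the vectors whose coefficients form an arithmetic progression. One of our elements must then have strictly decreasing coefficients. In type $C_n$, it consists of the vectors $a\alpha_1 + b(2\alpha_2 + \cdots + 2\alpha_{n-1} + \alpha_n)$, and one of our elements must have $a < b$. The table contains no such vectors.

Thus $\gamma = \alpha + \beta$ for distinct simple roots $\alpha,\beta \notin I$. The other possible elements of $\Sigma' \cap Z$ are $\alpha,2\alpha,\beta,2\beta$, so that $2\alpha,2\beta \in \cM$. If $\alpha$ and $\beta$ are orthogonal, then $e_{-\alpha}$ and $e_{-\beta}$ commute, and (\ref{eqn:cong}) gives
$$
\langle \lambda,\beta^{\vee}\rangle\,\xi_{\alpha,\beta} \equiv
\langle \lambda,\alpha^{\vee}\rangle\,\xi_{\beta,\alpha} \pmod{\cT_+^2}
$$
for all $\lambda$ in the group generated by the weights of eigenvectors. Taking $\lambda = 2\alpha$ and $\lambda = 2\beta$ contradicts $\gamma \in \Sigma'$. So $\alpha$ and $\beta$ are adjacent.

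It remains to rule out that one of them, say $\beta$, is not in $\cM$. In that case $\partial_{\beta} = 0$ and $\xi_{\beta,\beta} \neq 0$. Lemma \ref{lem:double} with $v = 0$ shows that $\langle \gamma,\beta^{\vee}\rangle$ is even. Therefore
$$
\langle \alpha,\beta^{\vee}\rangle = -2, \qquad
\langle \gamma,\beta^{\vee}\rangle = 0, \qquad
\langle \gamma,\alpha^{\vee}\rangle = 1.
$$
The last number is odd, so $\alpha \in \cM$ by the same argument. Write $\lambda_{\alpha} := \langle \lambda,\alpha^{\vee}\rangle$, and likewise $\lambda_{\beta}$. For an eigenvector $h$ of weight $\nu$, (\ref{eqn:rec}) gives
\begin{equation}\label{eqn:two}
\eps(e_{-\alpha}e_{-\beta}h) = \nu_{\beta}\,\xi_{\alpha,\beta}\,h, \qquad
\eps(e_{-\beta}e_{-\alpha}h) = \nu_{\alpha}\,\xi_{\beta,\alpha}\,h.
\end{equation}
These two elements coincide for $h = f_0$. So $\cT_{\gamma}$ is spanned by $\xi := \xi_{\alpha,\beta}$, and $\xi_{\beta,\alpha} = c\,\xi$ for a rational number $c > 0$.

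We claim that $\xi fg \in R$ whenever $f,g$ are eigenvectors whose weights $\lambda,\mu$ satisfy $\lambda_{\alpha} > 0$ and $\mu_{\beta} > 0$. Put $\nu := \lambda + \mu$. If the claim fails, then $M(f)M(g)$ has no eigenvector of weight $\nu - \gamma$. It has none of weight $\nu - \beta$ either, so we may write
$$
z := (e_{-\alpha}f)(e_{-\beta}g) =
(a\,e_{-\alpha}e_{-\beta} + b\,e_{-\beta}e_{-\alpha})(fg) + e_{-\beta}h
$$
with $a,b \in k$ and $h \in R^U$. Applying $\eps$ and (\ref{eqn:two}) gives $a\nu_{\beta} + cb\nu_{\alpha} = 0$. On the other hand,
$$
e_{\alpha}e_{\beta}z = e_{\beta}e_{\alpha}z = \lambda_{\alpha}\mu_{\beta}\,fg \neq 0,
$$
and both operators kill $e_{-\beta}h$. Applying their difference gives $a\nu_{\beta} - 2b\nu_{\alpha} = 0$. Hence $a = b = 0$ and $e_{\alpha}e_{\beta}z = 0$. This contradiction proves the claim.

Say that a simple root \emph{moves} a $B$-stable prime divisor $D$ if it is not orthogonal to the weight of $s_D$. Then $\beta$ moves some divisor $D_0$, as $\beta \notin I$. It moves no other divisor $D$. Indeed, since $\cT_{\beta} = 0$, the function $q := e_{-\beta}s_{D_0}/s_{D_0}$ would be proportional to $e_{-\beta}s_D/s_D$, and hence regular on $X$. But $e_{\beta}q$ is a non-zero constant, which is impossible in the semi-simple module $k[X]$. By contrast, $\alpha$ moves at least two divisors. Otherwise every $e_{-\alpha}f/f$ would be a multiple of $u_{\alpha}$, and $\partial_{\alpha}$ would vanish.

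By the claim, $\xi s_Ds_{D_0} \in R$ for every $D$ moved by $\alpha$. So $\xi$ has no pole other than $D_0$. Its order along $D_0$ is zero, since $\langle \gamma,\beta^{\vee}\rangle = 0$ and $\beta$ moves only $D_0$. Thus $\xi \in k[X]$. This is absurd, because $-\gamma$ is not dominant.
\end{proof}

For a divisorial valuation $o$ of $K^B$, we say that $t \in \cT_{\gamma} \setminus \{0\}$ is \emph{minimal at $o$} if $\cT_{\gamma} \subseteq \cO_o\,t$.

\begin{theorem}\label{thm:root}
(1) The set $\Sigma$ is linearly independent.

\smallskip

\noindent
(2) Let $o$ be a divisorial valuation of $K^B$. Each $\cT_{\sigma}$, $\sigma \in \Sigma$, contains an element $t_{\sigma}$ which is minimal at $o$. For any such elements, the $\cO_o$-algebra generated by $\cT$ is the polynomial ring $\cO_o[t_{\sigma},~\sigma \in \Sigma]$.
\end{theorem}

\begin{proof}
(1) By Lemma \ref{lem:val} and Theorem \ref{thm:knop} for the trivial valuation, $\cM$ generates a simplicial cone. Each element of $\Sigma$ spans an extremal ray by Lemma \ref{lem:extremal}. No two are proportional, since by Proposition \ref{prop:list} one would be twice the other.

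(2) By Theorem \ref{thm:knop}, some invariant valuation extends $o$. It is non-negative on $\cT$. So each non-zero $\cT_{\gamma}$, being contained in a line over $K^B$, has an element $t_{\gamma}$ which is minimal at $o$.

Let $\alpha \in \Sigma$ be a simple root. We claim that $\cT_{2\alpha} \subseteq \cO_o\,t_{\alpha}^2$. Since $\cT_{2\alpha} = k\,\xi_{\alpha,\alpha} + \cT_{\alpha}^2$, we would otherwise have $o(\xi_{\alpha,\alpha}/t_{\alpha}^2) < 0$. Extend $o$ to a homomorphism $v : K^{(B)} \to \bbQ$ such that $v(\xi_{\alpha,\alpha}) = 0$. Then $c := v(t_{\alpha}) > 0$, and Lemma \ref{lem:double} yields $c \geq 3c$. This proves the claim.

Let $\pi$ be a uniformizer of $\cO_o$. By Lemma \ref{lem:val}, the dual cone of $\cV_o$ in $(K^{(B)}/\cO_o^*) \otimes \bbQ$ is generated by $\pi$ and the $t_{\gamma}$, $\gamma \in \Sigma'$. It has dimension $\vert\Sigma\vert + 1$ and is simplicial by Theorem \ref{thm:knop}. By Lemma \ref{lem:extremal} and the claim, its face lying over the ray of $\sigma \in \Sigma$ is generated by $\pi$ and $t_{\sigma}$. So $\pi$ and the $t_{\sigma}$ span $\vert\Sigma\vert + 1$ distinct extremal rays, and therefore generate the cone.

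Now let $t \in \cT_{\gamma}$ be non-zero, where $\gamma = \sum n_{\sigma}\sigma$. Then $t = q\prod t_{\sigma}^{n_{\sigma}}$ with $q \in K^B$. As $t$ lies in the dual cone, $o(q) \geq 0$.
\end{proof}

\section{Wonderful varieties over a base}

\subsection{Definition and local construction}

\begin{definition}\label{def:wonderful}
Let $Y$ be a non-singular variety. A non-singular $\bG$-variety $W$ is \emph{wonderful of rank $r$ over $Y$} if it has a $B$-stable open subset $W_B$ meeting every orbit (the \emph{big cell}), and a $B$-invariant morphism $W_B \to Y$, with the following properties.

\smallskip

\noindent
(1) Locally over $Y$, the $B$-variety $W_B$ is isomorphic to $P/L \times \bbA^r \times Y$. Here $P \supseteq B$ is a parabolic subgroup with Levi subgroup $L \supseteq T$, and $B$ acts on $\bbA^r$ by $r$ linearly independent characters.

\smallskip

\noindent
(2) The $r$ prime divisors of $W$ defined by the coordinate hyperplanes of $\bbA^r$ are stable.

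\smallskip

\noindent
(3) An invariant valuation of $k(W)$ has a center on $W$ whenever its restriction to $k(Y)$ has a center on $Y$.
\end{definition}

For normal $G$-varieties, the valuative criteria of separatedness and completeness need only be checked on invariant valuations \cite[Sec.~12]{Ti11}. So $W$ is complete if $Y$ is. When $Y$ is a point, the orbit closures in $W$ are the partial intersections of the divisors in (2), and we get exactly the wonderful varieties of \cite{Br07}.

We return to $X$. Choose non-zero elements $t_{\sigma} \in \cT_{\sigma}$, $\sigma \in \Sigma$, and write $t = (t_{\sigma})$. By Lemma \ref{lem:gen} and Theorem \ref{thm:root}, the $K^B$-algebra generated by all the spaces $M(f)/f$ is the polynomial ring $K^B[t,u]$. In particular, this ring does not depend on $t$ or $f_0$. Let
$$
\bK := K^B(t,u)
$$
be its fraction field. It is generated by $K^B$ and the functions $af/f$, $a \in G$. Since every element of $K^B$ is a quotient of eigenvectors, $\bK$ is $G$-stable. The torus $C$ acts trivially on it.

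Lemma \ref{lem:val} and Theorem \ref{thm:root} provide two kinds of invariant valuations of $\bK$, both monomial in $t$ and $u$:

\smallskip

\noindent
(a) For $\sigma \in \Sigma$, the valuation $v_{\sigma}$ which is trivial on $K^B$, equals $1$ on $t_{\sigma}$, and vanishes on the other $t_{\tau}$.

\smallskip

\noindent
(b) For a divisorial valuation $o$ of $K^B$, the valuation $v_o$ which extends $o$ and vanishes on the $t_{\sigma}$, these being chosen minimal at $o$.

\smallskip

\noindent
They depend only on $K$, and on $\sigma$ or $o$.

\begin{lemma}\label{lem:chart}
Let $\cP'$ be a finite set of divisorial valuations of $K^B$. One can choose $t$, $f_0$, and a non-singular affine model $Y$ of $K^B$ on which all $o \in \cP'$ are prime divisors, such that the following hold.

\smallskip

\noindent
(1) $\Omega := \Spec k[Y][t,u]$ is open in a projective $G$-model of $\bK$.

\smallskip

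\noindent
(2) For every dense open subset $Y' \subseteq Y$ with preimage $\Omega_{Y'}$, the variety $G\Omega_{Y'}$ is wonderful over $Y'$, with big cell $\Omega_{Y'}$.

\smallskip

\noindent
(3) The preimage $\Omega_o$ of a prime divisor $o$ of $Y$ has stable closure if and only if all $t_{\sigma}$ are minimal at $o$. Its valuation is then $v_o$. This is the case for all $o \in \cP'$.
\end{lemma}

\begin{proof}
(1) The elements of $\cT_{\sigma}$ that are not minimal at a given $o$ form a proper subspace. So we may choose the $t_{\sigma}$ minimal at all $o \in \cP'$. Take any non-singular affine model $Y$ on which these $o$ are prime divisors, and let $\cO$ be its semi-local ring along them (with $\cO = K^B$ if $\cP'$ is empty).

Let $z_1,\ldots,z_m$ consist of $1$, the $t_{\sigma}$, and non-zero generators of $k[Y]$. Choose a regular eigenvector $f_0$ such that all $z_if_0$ lie in $R$, and put $N := \sum_i M(z_if_0)$. The closure of the image of $X$ in $\bbP(N^*)$ is a projective $G$-variety. It contains the open subset $\Spec k[N/f_0]$, and
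$$
k[Y][t,u] \subseteq k[N/f_0] \subseteq \cO[t,u]
$$
by Lemma \ref{lem:gen} and Theorem \ref{thm:root}. The middle algebra is finitely generated. So the first inclusion becomes an equality after inverting an element of $k[Y]$ which is a unit of $\cO$. We shrink $Y$ accordingly.

(2) The first condition of Definition \ref{def:wonderful} is clear. The divisor $t_{\sigma} = 0$ is the center of $v_{\sigma}$, which gives the second. By Lemma \ref{lem:val}(1), every invariant valuation of $\bK$ is non-negative on $t$ and $u$, which gives the third.

(3) If the valuation of $\Omega_o$ is invariant, then it is non-negative on $\cT$. As it extends $o$ and vanishes on the $t_{\sigma}$, these are minimal at $o$. Conversely, if they are minimal, then that valuation is $v_o$.
\end{proof}

\subsection{The associated wonderful variety}

Let $E$ be a stable prime divisor of $X$. If $v_E$ is non-trivial on $K^B$, then it restricts to $h(E)\,o$ for a positive integer $h(E)$ and a divisorial valuation $o$. We then say that $E$ \emph{lies over} $o$, and write $E \mid o$. Let $\cP_X$ be the set of all $o$ obtained in this way; it is finite if $X$ has an open orbit. For any stable $E$, we also put
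$$
m_{\sigma}(E) := \min\{v_E(q) \mid q \in \cT_{\sigma},~q \neq 0\},
$$
a non-negative integer.

\begin{theorem}\label{thm:model}
Let $\cP \supseteq \cP_X$ be a set of divisorial valuations of $K^B$ such that $\cP \setminus \cP_X$ is finite.

\smallskip

\noindent
(1) The field $\bK$ has a model $\bX$ which is wonderful of rank $\vert\Sigma\vert$ over a model $Y$ of $K^B$, and whose stable prime divisors are exactly divisors $\bX_{\sigma}$ ($\sigma \in \Sigma$) and $\bX_o$ ($o \in \cP$) with valuations $v_{\sigma}$ and $v_o$. Up to isomorphism in codimension $1$, it depends only on $K$ and $\cP$.

\smallskip

\noindent
(2) For a suitable $\cP$, one may take for $Y$ the complement of a closed subset of codimension at least $2$ in a projective variety. Then $\bX$ is complete if $X$ has complexity at most $1$.

\smallskip

\noindent
(3) The rational map $\varphi : X \dashrightarrow \bX$ is defined in codimension $1$, and induces a bijection $D \mapsto \bD$ between colors. Moreover,
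$$
\varphi^*\bD = D, \qquad
\varphi^*\bX_{\sigma} = \sum_{E \text{ stable}} m_{\sigma}(E)\,E, \qquad
\varphi^*\bX_o = \sum_{E \mid o} h(E)\,E.
$$
\end{theorem}

\begin{proof}
(1) Let $\Omega^1 \to Y_1$ be given by Lemma \ref{lem:chart} for the empty set. Let $\cP_1$ be the set of prime divisors $o$ of $Y_1$ such that $\Omega^1_o$ has stable closure. By generic smoothness and equivariance, $X \dashrightarrow G\Omega^1$ restricts to a smooth surjection $X^0 \to W^0$ between dense $G$-stable open subsets.

If $o \in \cP_1$ and $\Omega^1_o$ meets $W^0$, then the components of its preimage are stable and lie over $o$. If $E \mid o$ and $E$ meets $X^0$, then the image of $E$ is not dense, since $v_E$ is non-trivial on $K^B$. By flatness, it is dense in a stable prime divisor, and hence $o \in \cP_1$. Only finitely many prime divisors miss $X^0$ or $W^0$. So $\cP$ and $\cP_1$ differ by a finite set.

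Therefore $K^B$ has a normal projective model $\bar Y$ on which all $o \in \cP$ are prime divisors. Shrinking $Y_1$, we may assume that it is open in $\bar Y$, and that $\cP_1$ consists exactly of those $o \in \cP$ that meet $Y_1$.

Let $\Omega^2 \to Y_2$ be given by Lemma \ref{lem:chart} for the finite set $\cP_2 := \cP \setminus \cP_1$. Shrinking $Y_2$ around the generic points of the $o \in \cP_2$, we may assume that it is open in $\bar Y$ as well. Both $\Omega^i$ have generic fiber $\Spec K^B[t,u]$. So they coincide over a dense open subset $Y_0 \subseteq Y_1 \cap Y_2$. Remove from $Y_2$ all irreducible components of $\bar Y \setminus Y_0$ other than the $o \in \cP_2$. Then $Y_1 \cap Y_2 = Y_0$.

Let $\bX$ be obtained by gluing $G\Omega^1$ and $G\Omega^2$ along $G\Omega^1_{Y_0}$. If an invariant valuation has a center on both pieces, then its restriction to $K^B$ has a center on $Y_1 \cap Y_2$. So it has a center on the common part, and $\bX$ is separated. By Lemma \ref{lem:chart}, $\bX$ is wonderful over $Y := Y_1 \cup Y_2$. Every $B$-stable prime divisor of $\Omega^i$ is a coordinate hyperplane or the preimage of a prime divisor of $Y_i$. So the stable prime divisors of $\bX$ are as stated.

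Finally, two normal $G$-models of $\bK$ share a dense $G$-stable open subset. If they have the same stable divisors, then they are isomorphic in codimension $1$.

(2) Before constructing $\Omega^2$, add to $\cP$ all the prime divisors of $\bar Y$ that miss $Y_1$.

(3) The domain of definition of $\varphi$ is $G$-stable, so it meets every non-stable prime divisor. For a stable $E$, the restriction of $v_E$ to $K^B$ has a center on $Y$. Hence $v_E$ has a center on $\bX$, and $\varphi$ is defined at the generic point of $E$.

This center meets some chart $\Omega^i$. There it is defined by the vanishing of some of the $t_{\sigma}$ and, if $E \mid o$, of a local equation of $o$. Thus it lies in no color of $\bX$. If $E \mid o$, then the $t_{\sigma}$ of the chart are minimal at $o$. In all cases $v_E(t_{\sigma}) = m_{\sigma}(E)$, and the last two formulas follow.

Let $D$ be a color of $X$. Since $M(s_D)/s_D \subseteq \bK$, the rational map $X \dashrightarrow \bbP(M(s_D)^*)$ factors through $\bX$. Choose dense $G$-stable open subsets such that $\varphi : X^0 \to \bX^0$ is smooth and surjective, $M(s_D)$ has no base point in $X^0$, and the map to $\bbP(M(s_D)^*)$ is defined on $\bX^0$. These subsets meet all the colors. The hyperplane defined by $s_D$ pulls back to an effective divisor $\bD$ on $\bX^0$, whose pull-back to $X^0$ is $D$. So $\bD$ is a color, and $D \mapsto \bD$ is injective. No stable divisor of $X$ is mapped into the closure of $\bD$, whence $\varphi^*\bD = D$ on $X$. Every color of $\bX$ is dominated by a color of $X$, so the map is also surjective.
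\end{proof}

\begin{example}\label{ex:two}
Let $X$ be an embedding of $\SL_2$, and $\cP = \{p_1,\ldots,p_n\} \subset \bbP^1$. Then $\bK$ is the function field of the space $\bbP^3$ of $2 \times 2$ matrices up to scalars, and $v_{\alpha}$ is the order along the quadric $\det = 0$. By Example \ref{ex:one}, $\det/\ell_p\ell_q$ is minimal at $p$. So $v_p$ is the order along the line of matrices that kill $p$. Hence $\bX$ agrees in codimension $1$ with the blow-up of $\bbP^3$ along $n$ lines of one ruling of the quadric.
\end{example}

\section{The total coordinate ring of a normal $G$-variety}

\subsection{Structure}

Let $\varphi : X \dashrightarrow \bX$ be as in Theorem \ref{thm:model}. Invertible functions on $\bX$ are $\bG$-invariant, so they pull back to constants on $X$. Thus the rings $R(\bX)$ and $S(\bX) = k[\bs_{\sigma},\bs_o]$ are defined, relative to the group $\bG$. Taking base points $x$ and $\varphi(x)$, we obtain a homomorphism of graded $G$-algebras $\varphi^* : R(\bX) \to R(X)$.

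\begin{theorem}\label{thm:main}
(1) The canonical sections on $\bX$ may be scaled so that $\varphi^*(\bs_{\bD}) = s_D$ for every color $D$, and
$$
\varphi^*(\bs_{\sigma}) = \prod_{E \text{ stable}} s_E^{m_{\sigma}(E)}, \qquad
\varphi^*(\bs_o) = \prod_{E \mid o} s_E^{h(E)}.
$$

\noindent
(2) Regard $S(X)$ as an $S(\bX)$-algebra via these formulas. Then both natural maps
$$
R(\bX) \otimes_{S(\bX)} S(X) \longrightarrow
R(\bX) \otimes_{R(\bX)^{\bG}} R(X)^{\bG} \longrightarrow R(X)
$$
are isomorphisms of graded $G$-algebras.
\end{theorem}

\begin{proof}
(1) is a restatement of Theorem \ref{thm:model}(3).

(2) Let $\psi$ be the composite map. If it is an isomorphism, then taking $\bG$-invariants gives $R(\bX)^{\bG} \otimes_{S(\bX)} S(X) \cong R(X)^{\bG}$, and the assertion follows. Since $\psi$ is a morphism of rational $G$-modules, it is enough to show that
$$
\psi^U : R(\bX)^U \otimes_{S(\bX)} S(X) \to R(X)^U
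$$
is bijective. It is surjective by (1) and the factorization of eigenvectors in \ref{subsec:def}.

Both sides are graded by $\Cl^G(X)$ and by the weights of $T$. Call a tensor $f \otimes z$ \emph{elementary} if $f$ is an eigenvector of $R(\bX)$, and $z$ is the product of a character of $C$ and a monomial. The elementary tensors span the source of $\psi^U$, and have non-zero images. So it suffices to show that the sum of two elementary tensors with the same degree and weight is elementary or zero.

Given an elementary tensor, first move all factors $\bs_{\sigma}$ of $f$ to the right. Then move factors $\varphi^*(\bs_o) \neq 1$ of $z$ to the left, as long as this is possible. We reach an expression in which $f$ is divisible by no $\bs_{\sigma}$, and $z$ by no $\varphi^*(\bs_o) \neq 1$.

Let $f_1 \otimes z_1$ and $f_2 \otimes z_2$ be two such expressions with the same degree and weight. The quotient $q$ of their images lies in $K^B \subseteq \bK$. The $B$-stable divisor
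$$
\Delta := \div(f_1) - \div(f_2) - \div(q)
$$
on $\bX$ satisfies $\varphi^*\Delta = \div(z_2) - \div(z_1)$. By Theorem \ref{thm:model}(3), no color occurs in $\Delta$. No $\bX_{\sigma}$ occurs either, because $v_{\sigma}(q) = 0$. So $\Delta = \sum_o n_o\bX_o$.

No two of the divisors $\varphi^*\bX_o$ have a common component. Hence $\varphi^*(\bs_o)$ divides $z_2$ if $n_o > 0$, and divides $z_1$ if $n_o < 0$. It follows that $\varphi^*(\bs_o) = 1$ whenever $n_o \neq 0$. Multiplying $f_1$ and $f_2$ by such sections $\bs_o$ does not change the tensors, so we may assume that $\Delta = 0$.

Now $z_1$ and $z_2$ have the same divisor and the same $C$-weight, so they are equal. Also, $\div(f_1)$ and $\div(f_2)$ are linearly equivalent. As $\bG$ has no non-trivial character, $f_1$ and $f_2$ have the same degree; they also have the same weight. Thus $(f_1 + f_2) \otimes z_1$ is elementary or zero.
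\end{proof}

So any presentation of $R(\bX)$ over $S(\bX)$ yields, by monomial substitution, a presentation of $R(X)$ over $S(X)$. This holds at once for all the models $X$ of $K$ such that $\cP$ contains $\cP_X$ with finite complement.

\begin{example}
(1) Let $X$ be spherical with open orbit $G/H$. Then $Y$ is a point and $\cP$ is empty. The field $\bK$ is generated by the $M(s_D)/s_D$. So it is the function field of $G/H'$, where $H'$ is the stabilizer of all the colors, pulled back to $G$, under right translation. This is the spherical closure of $H$ by \cite[Lem.~2.4.2]{BL11}. Hence $\bX$ is Luna's wonderful variety, $m_{\sigma}(E) = -v_E(\sigma)$, and Theorem \ref{thm:main} gives back \cite[Thm.~4.3.2]{Br07}.

\smallskip

\noindent
(2) Let $G$ be a torus. Then $\Sigma$ is empty, $\bX = Y$, and
$$
R(X) \cong (R(Y) \otimes k[G])[s_E] \Big/
\Big(\bs_o - \prod_{E \mid o} s_E^{h(E)},~o \in \cP\Big).
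$$
This is the equivariant form of the presentation in \cite{HS10}.
\end{example}

\begin{example}
We continue Example \ref{ex:two}. If $n = 1$, then the blow-up is toric: $R(\bX)$ is a polynomial ring $k[a,b,c,d,\bs_{p_1}]$, and $\bs_{\alpha} = ad - bc$. If $X$ has a unique stable prime divisor $E$, lying over $p_1$, we obtain
$$
R(X) \cong k[a,b,c,d,s]/(ad - bc - s^{m_{\alpha}(E)}),
$$
the hypersurface found in \cite{BH08} for affine $X$.

If $n \geq 3$, write $\ell_{p_i} = \bs_{p_i}y_i$ in $R(\bX)$. Then $\bs_{p_3}y_3$ lies in the ideal $(\bs_{p_1},\bs_{p_2})$. But $y_3$ does not, since no plane contains two skew lines. So $R(\bX)$ is not flat over the polynomial ring $R(\bX)^{\bG}$. Thus the base change theorem extends to positive complexity, although the flatness statement of \cite[Prop.~3.1.1]{Br07} does not.
\end{example}

\subsection{Dependence on the boundary}

All the embeddings of a spherical homogeneous space share the same variety $\bX$. This property characterizes spherical spaces, even if arbitrary non-singular varieties are allowed in place of $\bX$.

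\begin{proposition}\label{prop:sharp}
Let $G/H$ be non-spherical, and let $W$ be a non-singular $\bG$-variety with an open orbit. Then $G/H$ has a normal embedding $X$ with the following property. For every dominant equivariant map $\theta : X \dashrightarrow W$ defined in codimension $1$, the map $R(W) \otimes_{R(W)^{\bG}} R(X)^{\bG} \to R(X)$ fails to be surjective.
\end{proposition}

\begin{proof}
Choose a non-constant $q \in k(G/H)^B$, and write $q = f/g$ with eigenvectors $f,g \in R(G/H)$. Let $\lambda$ be their weight for $\bG$, and $V$ the finite-dimensional space of highest weight vectors of weight $\lambda$ in $k[\bG]$.

A base point $w$ in the open orbit of $W$ defines a homomorphism of $\bG$-algebras
$$
\ev_w : R(W) \to k[\bG], \qquad y \mapsto (a \mapsto (a^{-1}y)(w)).
$$
Consider the subspaces $V \cap \ev_w(R(W)_d)$. Each lies in an eigenspace of the stabilizer $\bG_w$ in $V$, and is cut out there by conditions on the orders along the finitely many boundary divisors. So these subspaces are finite in number. Their number $N$ does not depend on $w$.

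Let $X$ be an embedding with base point $x \in G/H$, and suppose that the map in the statement is surjective for some $\theta$. Define $\ev_x$ in the same way, and take $w = \theta(x)$. Then $\ev_x \circ \theta^* = \ev_w$ and $\ev_x(R(X)^{\bG}) = k$. Consider the space of $B$-eigenvectors in $R(X)$ with a given degree and a given weight extending $\lambda$. Its image under $\ev_x$ is a sum of some of our $N$ subspaces. So there are at most $2^N$ such images.

Now take distinct scalars $c_1,\ldots,c_n$ with $n > 2^N$, and divisorial valuations $o_i$ of $k(G/H)^B$ such that $o_i(q - c_i) > 0$. By Theorem \ref{thm:knop} and Lemma \ref{lem:val}, some invariant divisorial valuation lies over each $o_i$. By repeatedly blowing up their centers in an equivariant completion and normalizing, we get an embedding $X$ with stable divisors $E_i \mid o_i$.

For each $i$, extend the sheaf of $f$ and $g$ to $X$ so that $g$ has a simple pole along $E_i$, and $f,g$ have no pole along the other divisors. The corresponding image in $V$ contains $\ev_x(f - c_ig)$ but not $\ev_x(g)$. These $n$ images are pairwise distinct, so $X$ has the required property.
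\end{proof}

\end{document}
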